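\documentclass[10pt,a4paper]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\na}{\nabla}
\newcommand{\R}{\mathbb R}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\babs}[1]{\left|#1\right|}
\newcommand{\pd}[2]{\frac{\partial #1}{\partial #2}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Rea}{Re}

\title[Sharp eigenvalue estimates: a direct proof]{A direct proof of the sharp eigenvalue estimates on degenerating surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
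We give a short proof of the estimates of Gro{\ss}e and Rupflin for the derivatives of the first eigenvalue $\la_1$ of a hyperbolic surface with one short disconnecting geodesic, and of their description of $\na\log\la_1$. The argument rests on testing the eigenvalue equation with a single function and on an integration by parts in one variable. It also shows that the effect of twisting along the short geodesic is exponentially small, and it determines the coefficient of the first logarithmic term in the expansion of $\la_1$.
\end{abstract}

\maketitle

\section{Introduction and results}

Let $(M,g)$ be a closed, connected, oriented hyperbolic surface of genus $\gamma\geq2$, and suppose that the complement of a simple closed geodesic $\si^1$ has two components $M^\pm$. As the length $\ell_1$ of $\si^1$ tends to zero, so does the first non-zero eigenvalue $\la_1$ of $-\Delta_g$. We are interested in how $\la_1$ depends on the metric when the rest of the surface does not degenerate.

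Schoen, Wolpert and Yau \cite{SWY} showed that $\la_1$ is then comparable to $\ell_1$. Burger \cite{Bu1,Bu2} proved that
\begin{equation}\label{eq:burger}
\frac{\la_1}{\ell_1}\to C_{top}:=\frac{\abs{\chi(M)}}{2\pi^2\chi(M^+)\chi(M^-)}\qquad\text{as }\ell_1\to0,
\end{equation}
and Batchelor \cite{Ba} studied the derivative of $\la_1$ with respect to $\ell_1$. Estimates for the derivatives in all directions, with much smaller errors, were obtained by Gro{\ss}e and Rupflin \cite{GR}.

To state them, complete $\si^1$ to a pants decomposition $\si^1,\dots,\si^{3(\gamma-1)}$ by simple closed geodesics. Let $(\ell_j,\psi_j)$ be the Fenchel-Nielsen coordinates, with the twists measured as angles. We assume that
\begin{equation}\label{ass}
\ell_j<L\ \text{ for all }j\qquad\text{and}\qquad \ell_j>\eta>0\ \text{ for }j\geq2 .
\end{equation}
All constants, including those implicit in $O(\cdot)$, depend only on $\gamma$, $\eta$ and $L$.

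\begin{thm}\label{thm:FN}
There are constants $\ell_0\in(0,\frac12]$ and $C$ with the following property. If \eqref{ass} holds and $\ell_1\leq\ell_0$, then $\la_1$ is simple,
\begin{equation}\label{claim:1}
\babs{\pd{\la_1}{\ell_1}-\frac{\la_1}{\ell_1}}\leq C\ell_1\abs{\log\ell_1},\qquad
\babs{\pd{\la_1}{\psi_1}}\leq C\ell_1^2e^{-2\pi^2/\ell_1},
\end{equation}
and
\begin{equation}\label{claim:j}
\babs{\pd{\la_1}{\ell_j}}+\babs{\pd{\la_1}{\psi_j}}\leq C\ell_1^2\qquad\text{for }j\geq2 .
\end{equation}
\end{thm}

This contains the main theorem \cite[Theorem 1.2]{GR}, in which the second bound in \eqref{claim:1} reads $C\ell_1^4$. Indeed, it is assumed there that $\ell_j\leq\bar L(\gamma)$ and that the injectivity radius is at least $\hat\delta$ outside the collar of $\si^1$, so \eqref{ass} holds with $L=2\bar L$ and $\eta=\hat\delta$. We also recover the description of $\na\log\la_1$ from \cite{GR}, see Theorem~\ref{thm:grad} below.

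The proof displays the logarithmic error in \eqref{claim:1} as a single integral. Evaluating it gives

\begin{cor}\label{cor:log}
In the setting of Theorem~\ref{thm:FN},
\begin{align}
\pd{\la_1}{\ell_1}&=\frac{\la_1}{\ell_1}+\frac{2\la_1^2}{\ell_1}\abs{\log\ell_1}+O(\ell_1),\label{claim:C1}\\
\la_1&=C_{top}\,\ell_1+2C_{top}^2\,\ell_1^2\abs{\log\ell_1}+O(\ell_1^2).\label{claim:C0}
\end{align}
\end{cor}

This is an explicit form of \cite[Corollary 1.3]{GR}. It shows that the term $\ell_1^2\log\ell_1$ does occur in the expansion of Albin, Rochon and Sher \cite{ARS}, a question left open in \cite{GR}. That the remainder $O(\ell_1^2)$ cannot be improved is a separate result, \cite[Theorem 1.4]{GR}, which we do not reprove.

In \cite{GR} the gradient of $\la_1$ is analysed first, as the projection of a Hopf differential onto the holomorphic quadratic differentials. It is then paired with bases dual to the Fenchel-Nielsen coordinates. This requires the estimates for these bases from \cite{GR2}, the uniform Poincar\'e inequality for quadratic differentials of Rupflin and Topping \cite{RT}, and energy bounds for the eigenfunction $u$ at every scale of the injectivity radius.

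Our proof of Theorem~\ref{thm:FN} uses none of these, and no quadratic differentials at all. We write $u=w+v$, where $w$ is the rotational average of $u$ on the collar, continued by constants. Testing the equation with $v$ gives $\norm{dv}_{L^2}\leq C\la_1$. We then choose collar coordinates in which the area form does not depend on $\ell_1$. In these coordinates $v$ is negligible in the first variation, and what remains is a one-dimensional integral.

Several of the tools are borrowed. The collar coordinates are those of Judge \cite{J}, who traces them to joint work with Phillips. Schulze \cite[Section 1]{Sch} uses them to describe degenerating pairs of pants, and Lemma~\ref{lemma:pants} is a variant of his description; compare also \cite{Bi,BMMS}. Separating off the constant Fourier mode and using the decay of the other modes is standard in this subject \cite{W2,J}. So is the representation of a twist by a shear of the collar \cite{W1,GR2}. The idea of obtaining $C^0$-estimates by integrating $C^1$-estimates is taken from \cite{GR}. Several collapsing geodesics are treated in the thesis of Chaudhary \cite{Ch}, by means of local energy estimates. We have seen only its abstract, and therefore claim no priority for the exponential bound or for Corollary~\ref{cor:log}.

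The paper is organised as follows. Section~\ref{sect:back} fixes coordinates and describes the deformations. In Section~\ref{sect:main} we state the properties of $u$ that we need, and deduce Theorem~\ref{thm:FN}, Corollary~\ref{cor:log} and the description of the gradient. These properties, and two geometric lemmas, are proved in Section~\ref{sect:ef}.

\section{Background material}\label{sect:back}

We write $\ell=\ell_1$, $\la=\la_1$ and $S^1=\R/\mathbb Z$. Norms without a subscript are those of $L^2(M,g)$.

\subsection{Collars}

By the collar lemma \cite[Theorem 4.1.1]{Buser}, the geodesics $\si^j$ have disjoint neighbourhoods $\{\sinh\abs r<1/\sinh(\ell_j/2)\}\times S^1$ on which $g=dr^2+\ell_j^2\cosh^2r\,dt^2$. With $x=\ell_j\sinh r$ this metric becomes
\[
G_{\ell_j}=\rho^{-2}dx^2+\rho^2dt^2,\qquad \rho^2=x^2+\ell_j^2,
\]
and its area form is $dx\,dt$. Set $a=L/(4\sinh(L/2))\leq\frac12$, so that every collar contains $\{\abs x<4a\}$. Let $Z_j=\{\abs x\leq a\}$ and $Z=Z_1$. We denote by $N^\pm$ the closure of $M^\pm\setminus Z$, which is bounded by the circle $x=\pm a$, and we put $N=N^+\cup N^-$.

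On $Z$ we also use the conformal coordinate $s=\ell^{-1}\arctan(x/\ell)\in[-S,S]$, for which $ds=\rho^{-2}dx$ and $g=\rho^2(ds^2+dt^2)$. If $\ell\leq a$, then
\begin{equation}\label{eq:S}
\ell\leq\rho\leq1,\qquad \int_{-a}^a\rho^{-2}dx=2S\leq\frac\pi\ell,\qquad S\geq\max\Big(1,\frac{\pi}{2\ell}-\frac1a\Big).
\end{equation}

\subsection{Length and twist deformations}\label{sec:def}

The seams of a hyperbolic pair of pants are the shortest arcs between distinct boundary curves. The next lemma, proved in Section~\ref{sec:last}, says that a pair of pants degenerates only inside the collar of a shrinking boundary curve.

\begin{lemma}\label{lemma:pants}
On a fixed pair of pants $P$ there are fixed coordinates $(x,t)\in[0,a]\times S^1$ on disjoint neighbourhoods of the three boundary curves, and a smooth family of hyperbolic metrics $g_l$, $l\in(0,L]\times[\eta,L]^2$, such that:
\begin{enumerate}
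\item[(i)] on the $k$-th neighbourhood $g_l=G_{l_k}$, and the seams run along $t=0$ and $t=\frac12$;
\item[(ii)] on the complement $P'$ of the part $\{x<a\}$ of the first neighbourhood, $g_l$ extends to a smooth family of metrics over the compact set $Q=[0,L]\times[\eta,L]^2$.
\end{enumerate}
\end{lemma}

We regard $(M,g)$ as glued from such pairs of pants by the maps $(x,t)\mapsto(-x,\frac{\psi_j}{2\pi}-t)$. As $\si^1$ disconnects $M$, it occurs at most once in the boundary of each of them, and we list it first. Then $N^\pm$ consists of one copy of $P'$ and fewer than $2\gamma$ copies of $P$ with $l\in[\eta,L]^3$. We call these the \emph{pieces} of $N^\pm$. Their metrics belong to two compact smooth families.

Varying $\ell_j$ in this model, with the gluing maps fixed, leaves all other Fenchel-Nielsen coordinates unchanged. The velocity $h_j=\partial g/\partial\ell_j$ satisfies
\begin{equation}\label{eq:hN}
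\abs{h_j}\leq C\ \text{ on }N,\qquad \int_{N^\pm}\tr h_j\,dv_g=0 .
\end{equation}
The bound follows from compactness. The identity holds because the area of $N^\pm$ is always $2\pi\abs{\chi(M^\pm)}-a$. On $Z$ we have $h_j=0$ for $j\geq2$, while $h_1$ is the trace-free tensor
\begin{equation}\label{eq:k}
k=\partial_\ell G_\ell=2\ell\,(dt^2-\rho^{-4}dx^2)=2\ell\,(dt^2-ds^2).
\end{equation}

To change $\psi_j$ by $\tau$, take any $\zeta\in C_c^\infty(-a,a)$ with $\int\zeta=1$ and replace $dt$ by $dt+\frac{\tau}{2\pi}\zeta(x)dx$ in the metric on $Z_j$. (The sign convention for twists plays no role.) The velocity is the trace-free tensor
\begin{equation}\label{eq:m}
m_j=\tfrac1\pi\,\zeta\rho^2\,dx\cdot dt,\qquad\text{supported in }Z_j,
\end{equation}
where the dot denotes the symmetric product.

If $\la$ is simple, with eigenfunction $u$ and $\norm u=1$, then $\la$ is differentiable along smooth curves of metrics. Differentiating the Rayleigh quotient at its critical point $u$ gives the classical formula \cite{Be}
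\begin{equation}\label{eq:var}
d\la(h)=I_M(h),\quad\text{where}\quad I_A(h):=\int_A\Big[-h(\na u,\na u)+\tfrac12\big(\abs{du}^2-\la u^2\big)\tr h\Big]dv_g .
\end{equation}

From now on we assume that $\ell\leq a$. The following Poincar\'e inequality is also proved in Section~\ref{sec:last}.

\begin{lemma}\label{lemma:poincare}
If $v\colon M\to\R$ is Lipschitz and has mean zero on every circle $\{x\}\times S^1\subset Z$, then $\norm v\leq C\norm{dv}$.
\end{lemma}

\subsection{Holomorphic quadratic differentials}\label{sec:hol}

This subsection is needed only for Theorem~\ref{thm:grad}. Let $H$ be the space of real parts of holomorphic quadratic differentials. The tangent space to the set of hyperbolic metrics is the $L^2$-orthogonal sum of $H$ and the Lie derivatives of $g$, see \cite{Tr}. Hence the $L^2$-gradients $\na\la$ and $\na\ell$ lie in $H$. The following facts are well known, compare \cite{W1,W3}, and we include the proof.

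\begin{lemma}\label{lemma:hol}
Every $h\in H$ can be written on $Z$ as
\begin{equation}\label{eq:split}
h=d\ell(h)\,k+q(h)\,ds\cdot dt+h^\circ,\qquad q(h)=2\pi\langle h,m_1\rangle_{L^2},
\end{equation}
with $h^\circ$ trace-free, and
\begin{equation}\label{est:hol}
\sup_N\abs h+\abs{q(h)}+\sup_Z\rho^{-2}\abs{h^\circ}\leq C\norm h .
\end{equation}
Moreover, $\norm{\na\ell}^{-2}=4\pi/\ell+O(1)$.
\end{lemma}

\begin{proof}
On $Z$ write $h=\Rea(\phi\,dz^2)$ with $z=s+it$ and $\phi=\sum b_ne^{2\pi nz}$. Put $h^\circ=\Rea((\phi-b_0)dz^2)$. Then $h=pk+q\,ds\cdot dt+h^\circ$ with $p,q\in\R$, and the three terms are orthogonal in $L^2(Z)$. The first variation of length gives $d\ell(h)=\frac1{2\ell}\int_0^1h(\partial_t,\partial_t)|_{x=0}\,dt=p$, and \eqref{eq:m} gives $\langle h,m_1\rangle_{L^2}=q/2\pi$.

Every simple closed geodesic other than the $\si^j$ crosses some $Z_j$. So all simple closed geodesics except $\si^1$ have length at least $C^{-1}$, and by \cite[Theorem 4.1.6]{Buser} the injectivity radius is at least $C^{-1}$ on $N$. The mean value inequality now yields $\abs h\leq C\norm h$ on $N$. Since $\abs h=\sqrt2\rho^{-2}\abs\phi$, we get $\abs\phi\leq C\norm h$ on $\partial Z$, and hence on $Z$, as well as $\abs{b_n}\leq Ce^{-2\pi\abs nS}\norm h$. Consequently $\abs q\leq C\norm h$ and $\abs{\phi-b_0}\leq Ce^{-2\pi(S-\abs s)}\norm h$. From $\abs{\partial_x\rho^{-1}}\leq\rho^{-2}$ we see that $S-\abs s\geq\rho^{-1}-a^{-1}$, and \eqref{est:hol} follows.

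For $h=\na\ell$, orthogonality gives $\norm{\na\ell}^2\norm k_{L^2(Z)}\leq\norm{\na\ell}$. Also $1=d\ell(h_1)\leq\norm{\na\ell}\norm{h_1}$. Hence
\[
\norm k_{L^2(Z)}^2\leq\norm{\na\ell}^{-2}\leq\norm{h_1}^2\leq\norm k_{L^2(Z)}^2+C,
\]
and $\norm k_{L^2(Z)}^2=8\ell^2\int_{-a}^a\rho^{-4}dx=4\pi/\ell+O(\ell^2)$.
\end{proof}

\section{Proofs of the main results}\label{sect:main}

\subsection{Properties of the first eigenfunction}

Let $u$ be a first eigenfunction with $\norm u=1$. Define Lipschitz functions $w$ and $v$ on $M$ by
\[
w=\int_0^1u(x,t)\,dt\ \text{ on }Z,\qquad w=c_\pm:=w(\pm a)\ \text{ on }N^\pm,\qquad v=u-w .
\]
Thus $v$ has mean zero on every circle of $Z$, and $du=dv$ on $N$. Let $F(x)=\rho^2w'(x)$, which is the flux of $\na u$ through $\{x\}\times S^1$. The next two lemmas are proved in Section~\ref{sec:energy}.

\begin{lemma}\label{lemma:u}
We have $C^{-1}\ell\leq\la\leq C\ell$, and $\la$ is simple if $\ell\leq\ell_0$ for a suitable constant $\ell_0\in(0,a]$. Moreover,
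\begin{gather}
\norm v+\norm{dv}\leq C\la,\qquad \la=\int_{-a}^a\frac{F^2}{\rho^2}\,dx+\norm{dv}^2,\label{est:v}\\
F'=-\la w,\qquad\abs F\leq C\la,\qquad\abs w\leq C.\label{est:F}
\end{gather}
\end{lemma}

\begin{lemma}\label{lemma:decay}
At the centre of $Z$ we have $\int_{-1}^1\int_0^1(v_s^2+v_t^2)\,dt\,ds\leq C\ell^2e^{-2\pi^2/\ell}$.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:FN}}

We insert the tensors of Section~\ref{sec:def} into \eqref{eq:var}.

\smallskip
\emph{The coordinates with $j\geq2$.} Suppose that $\tr h$ has integral zero over both $N^+$ and $N^-$. In $I_{N^\pm}(h)$ we may then replace $u^2$ by $u^2-c_\pm^2=v(v+2c_\pm)$. As $du=dv$ on $N$, Lemma~\ref{lemma:u} gives
\begin{equation}\label{est:IN}
\abs{I_N(h)}\leq C\big(\norm{dv}^2+\la\norm v\big)\sup_N\abs h\leq C\ell^2\sup_N\abs h .
\end{equation}
For $j\geq2$ this applies to $h_j$, and to $m_j$ with a fixed $\zeta$. Both vanish on $Z$, so \eqref{claim:j} follows.

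\smallskip
\emph{The twist $\psi_1$.} Let $J(x)=\int_0^1u_su_t\,dt=\int_0^1v_sv_t\,dt$. By \eqref{eq:m} and \eqref{eq:var} we have $\partial\la/\partial\psi_1=-\frac1\pi\int\zeta J\,dx$. Since $\zeta$ is arbitrary, $J$ is constant and equal to $-\pi\,\partial\la/\partial\psi_1$. Averaging over $\abs s\leq1$ and using Lemma~\ref{lemma:decay}, we obtain
\begin{equation}\label{est:J}
\pi\babs{\pd\la{\psi_1}}=\abs J\leq C\ell^2e^{-2\pi^2/\ell}.
\end{equation}

\emph{The length $\ell_1$.} By \eqref{eq:hN}, \eqref{eq:k} and \eqref{est:IN},
\begin{equation}\label{eq:IZ}
\pd\la\ell=I_Z(k)+O(\ell^2),\qquad \ell\,I_Z(k)=2\ell^2\int_Z\big(u_x^2-\rho^{-4}u_t^2\big)\,dx\,dt .
\end{equation}
Substitute $u=w+v$. The mixed term has integral zero on each circle, and the terms quadratic in $v$ are bounded by $2\ell^2\rho^{-2}\abs{dv}^2\leq2\abs{dv}^2$. Subtracting the formula for $\la$ in \eqref{est:v}, we find
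\[
\ell\pd\la\ell-\la=\int_{-a}^aF^2\Big(\frac{2\ell^2}{\rho^4}-\frac1{\rho^2}\Big)dx+O(\ell^2)=\int_{-a}^aF^2\Big(\frac x{\rho^2}\Big)'dx+O(\ell^2).
\]
We integrate by parts. By \eqref{est:F} the boundary terms are $O(\ell^2)$, and
\begin{equation}\label{eq:key}
\ell\pd\la\ell-\la=2\la\int_{-a}^a\frac{xFw}{x^2+\ell^2}\,dx+O(\ell^2).
\end{equation}
Since $\abs{Fw}\leq C\ell$, the right-hand side is $O(\ell^2\abs{\log\ell})$. This completes the proof. \qed

\begin{rmk}
The size of $\ell_0$ matters only for the simplicity of $\la$. If $\ell_0\leq\ell<L$ and $\la$ is simple, then $\la$ and the tensors $h_j$, $m_j$ are bounded by a constant, and by \eqref{eq:var} so are all the derivatives.
\end{rmk}

\subsection{Proof of Corollary~\ref{cor:log}}

By \eqref{est:F} we have $F=F(0)+O(\ell\abs x)$ and $\abs{w'}\leq C\ell\rho^{-2}$, so $w=c_\pm+O(\ell/\abs x)$ for $\pm x>0$. Hence $xFw=xF(0)c_\pm+O(\ell x^2+\ell^2)$ for $\pm x>0$, and
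\[
\int_{-a}^a\frac{xFw}{x^2+\ell^2}\,dx=F(0)(c_+-c_-)\abs{\log\ell}+O(\ell).
\]
The same bounds and \eqref{est:v} give
\[
\la=\int_{-a}^aFw'\,dx+O(\ell^2)=F(0)(c_+-c_-)+O(\ell^2\abs{\log\ell}).
\]
So the integral in \eqref{eq:key} equals $\la\abs{\log\ell}+O(\ell)$, which proves \eqref{claim:C1}.

As $\la$ is comparable to $\ell$, we can rewrite \eqref{claim:C1} as $\partial_\ell(\ell/\la)=-2\abs{\log\ell}+O(1)$. Decreasing $\ell$ with all other coordinates fixed preserves \eqref{ass}. We may therefore integrate from $0$, and Burger's limit \eqref{eq:burger} gives
\[
\frac\ell\la=\frac1{C_{top}}-2\ell\abs{\log\ell}+O(\ell).
\]
Taking reciprocals yields \eqref{claim:C0}. \qed

\subsection{Characterisation of the gradient of \texorpdfstring{$\la_1$}{the first eigenvalue}}

Let $\partial\ell$ be the complex linear form on holomorphic quadratic differentials for which $d\ell(\Rea\Upsilon)=2\Rea\partial\ell(\Upsilon)$. As in \cite{GR}, let $\tilde\Theta^1$ be the element of $(\ker\partial\ell)^\perp$ with $\partial\ell(\tilde\Theta^1)=1$. The kernel of $d\ell$ in $H$ is $\Rea(\ker\partial\ell\oplus i\R\tilde\Theta^1)$, which is orthogonal to $\Rea\tilde\Theta^1$. Since $d\ell(\Rea\tilde\Theta^1)=2$, it follows that
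\[
\Rea\tilde\Theta^1=2\,\norm{\na\ell}^{-2}\,\na\ell .
\]

\begin{thm}[{\cite[Theorem 3.6]{GR}}]\label{thm:grad}
In the setting of Theorem~\ref{thm:FN}, with $\ell_0$ small enough, there is $\alpha>0$ such that
\[
\babs{\alpha-\tfrac1{8\pi}}\leq C\ell_1\abs{\log\ell_1}\qquad\text{and}\qquad\norm{\na\log\la_1-\alpha\Rea\tilde\Theta^1}_{L^\infty(M,g)}\leq C\ell_1 .
\]
\end{thm}

\begin{proof}
Let $h\in H$ and insert \eqref{eq:split} into \eqref{eq:var}. By \eqref{est:IN} and \eqref{est:hol} we have $\abs{I_N(h)}\leq C\ell^2\norm h$. By \eqref{est:J}, \eqref{est:hol} and Lemma~\ref{lemma:u},
\begin{align*}
\abs{I_Z(ds\cdot dt)}&=\abs J\int_{-a}^a\rho^{-4}dx\leq C\ell^2,\\
\abs{I_Z(h^\circ)}&\leq C\norm h\int_Z\rho^2\abs{du}^2dv_g\leq C\norm h\Big(\int_{-a}^aF^2dx+\norm{dv}^2\Big)\leq C\ell^2\norm h .
\end{align*}
Thus $\abs{d\la(h)-I_Z(k)\,d\ell(h)}\leq C\ell^2\norm h$ for all $h\in H$, that is, $\norm{\na\la-I_Z(k)\na\ell}\leq C\ell^2$.

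Write $\na\la=\mu\na\ell+W$ with $W\perp\na\ell$. Since $\norm{\na\ell}^2=\frac\ell{4\pi}(1+O(\ell))$, we obtain
\[
\norm W\leq C\ell^2,\qquad \mu=I_Z(k)+O(\ell^{3/2})=\frac\la\ell+O(\ell\abs{\log\ell}),
\]
where the last step uses \eqref{eq:IZ} and \eqref{claim:1}. Now $d\ell(W)=0$. As twisting does not change $\ell$, the coefficient $q(W)$ equals $2\pi\,\partial\la/\partial\psi_1$. So Lemma~\ref{lemma:hol} and \eqref{est:J} give
\[
\sup_M\abs W\leq C\norm W+C\ell^{-2}\abs{q(W)}\leq C\ell^2 .
\]
Finally, $\na\log\la=\alpha\Rea\tilde\Theta^1+W/\la$ with $\alpha=\mu\norm{\na\ell}^2/(2\la)=\frac1{8\pi}+O(\ell\abs{\log\ell})$.
\end{proof}

\section{Proof of the properties of the first eigenfunction}\label{sect:ef}

\subsection{Proof of the energy estimates}\label{sec:energy}

\begin{proof}[Proof of Lemma~\ref{lemma:u}]
The form $dw$ vanishes on $N$ and is rotationally invariant on $Z$, where $v$ has mean zero on circles. So $dw$ and $dv$ are orthogonal in $L^2$, which gives the identity in \eqref{est:v}. Testing $-\Delta u=\la u$ with $v$ and using Lemma~\ref{lemma:poincare}, we also get
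\[
\norm{dv}^2=\int_M\langle du,dv\rangle\,dv_g=\la\int_Muv\,dv_g\leq\la\norm v\leq C\la\norm{dv}.
\]
This proves \eqref{est:v}.

Next consider $\arctan(x/\ell)$ on $Z$, continued by constants. This function has energy at most $\pi\ell$. It is at least $\pi/4$ on $N^+$ and at most $-\pi/4$ on $N^-$, and both sets have area at least $1$. Subtracting its mean gives a test function, and so $\la\leq C\ell$.

By the divergence theorem, $F(x)$ is $\la$ times the integral of $u$ over $N^+\cup([x,a]\times S^1)$. Hence $F'=-\la w$ and $\abs F\leq C\la$. By \eqref{eq:S}, the oscillation of $w$ is at most $\int\abs F\rho^{-2}dx\leq C\la/\ell\leq C$. Since $\norm w\leq1+\norm v\leq C$, we get $\abs w\leq C$, which completes \eqref{est:F}. Inserting $\abs F\leq C\la$ into \eqref{est:v} gives $\la\leq C\la^2/\ell$, that is, $\la\geq C^{-1}\ell$.

If $\la$ is not simple, we can choose $u$ with $F(0)=0$. Then $\abs F\leq C\la\abs x$, and \eqref{est:v} gives $\la\leq C\la^2\leq C\ell\la$. This is impossible for small $\ell$.
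\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:decay}]
Averaging over circles commutes with $\Delta$, so $v_{ss}+v_{tt}=-\la\rho^2v$ on $Z$. Let $E(r)=\int_{-r}^r\int_0^1(v_s^2+v_t^2)\,dt\,ds$. Green's formula and Wirtinger's inequality $4\pi^2\int_0^1v^2dt\leq\int_0^1v_t^2dt$ give
\[
E(r)=\la\int_{-r}^r\int_0^1\rho^2v^2\,dt\,ds+\Big[\int_0^1vv_s\,dt\Big]_{s=-r}^{s=r}\leq\frac{\la}{4\pi^2}E(r)+\frac1{4\pi}E'(r).
\]
Hence $E(1)\leq e^{-(4\pi-\la/\pi)(S-1)}E(S)$. Here $E(S)\leq\norm{dv}^2\leq C\ell^2$, while \eqref{eq:S} shows that $\la S\leq C$ and $4\pi S\geq2\pi^2/\ell-C$.
\end{proof}

\subsection{Proof of Lemmas~\ref{lemma:pants} and \ref{lemma:poincare}}\label{sec:last}

\begin{proof}[Proof of Lemma~\ref{lemma:pants}]
The pair of pants with boundary lengths $l_1,l_2,l_3$ is the double, along the seams, of the right-angled hexagon with alternate sides $l_k/2$. Put $\mathsf c_k=\cosh(l_k/2)$ and $\mathsf s_k=\sinh(l_k/2)$. By \cite[Theorem 2.4.1]{Buser}, the length $d_k$ of the seam opposite the $k$-th of these sides satisfies $\cosh d_k=(\mathsf c_k+\mathsf c_i\mathsf c_j)/(\mathsf s_i\mathsf s_j)$, where $\{i,j,k\}=\{1,2,3\}$. Equivalently,
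\[
\sinh d_k=\frac{\sqrt D}{\mathsf s_i\mathsf s_j},\qquad D=\mathsf c_1^2+\mathsf c_2^2+\mathsf c_3^2+2\mathsf c_1\mathsf c_2\mathsf c_3-1\geq4 .
\]
Place the hexagon in the half $\{x\geq0\}$ of the hyperbolic plane $(\R^2,G_{l_1})$, with first side $\{0\}\times[0,\frac12]$. The two adjacent seams run along $t=0$ and $t=\frac12$, and they end at
\[
x=l_1\sinh d_3=\frac{l_1}{\mathsf s_1}\frac{\sqrt D}{\mathsf s_2}\qquad\text{and}\qquad x=l_1\sinh d_2=\frac{l_1}{\mathsf s_1}\frac{\sqrt D}{\mathsf s_3}.
\]
These endpoints are joined by a right-angled chain of three geodesic segments of lengths $l_2/2$, $d_1$ and $l_3/2$. All five numbers are smooth positive functions on the whole of $Q$. The metric $G_{l_1}$ on $\{x>0\}$ is also smooth up to $l_1=0$, where it is the upper half-plane metric with height $1/x$. So the five sides depend smoothly on $l\in Q$. For $l_1=0$ they bound a convex polygon in which the first side has become an ideal vertex.

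Now take the part $\{x\geq a/2\}$ of each polygon and double it along the seams, using Fermi coordinates as charts across them. The resulting surfaces are the fibres of a submersion $\mathcal P\to Q$, where $\mathcal P$ is compact and carries a smooth fibrewise metric. The three sets of collar coordinates $(x,t)$, with $t=0$ on a seam, are smooth on $\mathcal P$. The regions $\{x<4a\}$ are embedded and disjoint for $l_1>0$, so the regions $\{x\leq2a\}$ remain so for $l_1=0$.

We trivialise $\mathcal P$ as in Ehresmann's lemma. Using a partition of unity, lift the vector fields $\partial/\partial l_k$ to $\mathcal P$ so that the lifts annihilate $x$ and $t$ near each region $\{x\leq a\}$. Transport along the segments issuing from one point of $Q$ then identifies all fibres, smoothly in $l$ and preserving these coordinates. For $l_1>0$ we reattach the cylinder $[0,a/2]\times S^1$ with the metric $G_{l_1}$. This gives (i) and (ii).
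\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:poincare}]
On $Z$ the claim follows from Wirtinger's inequality on each circle, since $v_t^2\leq\rho^2\abs{dv}^2\leq\abs{dv}^2$.

Let $Y$ be a piece of $N^\pm$ and let $v_Y$ be the mean of $v$ over $Y$. The metrics of the pieces lie in compact families, so the usual Poincar\'e and trace inequalities hold with a uniform constant:
\[
\norm{v-v_Y}_{L^2(Y)}+\norm{v-v_Y}_{L^2(\partial Y)}\leq C\norm{dv}_{L^2(Y)}.
\]
Every boundary curve of $Y$ has length at least $\min(a,\eta)$. The mean of $v$ over such a curve therefore differs from $v_Y$ by at most $C\norm{dv}$. This mean is zero on the curve $x=\pm a$, and $N^\pm$ is a connected union of at most $2\gamma$ pieces. Passing from piece to piece, we find $\abs{v_Y}\leq C\norm{dv}$ for every $Y$. Hence $\norm v_{L^2(N)}\leq C\norm{dv}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ARS} P. Albin, F. Rochon and D. Sher, \emph{Resolvent, heat kernel, and torsion under degeneration to fibered cusps}, Mem. Amer. Math. Soc. \textbf{269} (2021).

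\bibitem{Ba} Ph. Batchelor, \emph{D\'eriv\'ee des petites valeurs propres des surfaces de Riemann}, Comment. Math. Helv. \textbf{73} (1998), 337--352.

\bibitem{Be} M. Berger, \emph{Sur les premi\`eres valeurs propres des vari\'et\'es riemanniennes}, Compositio Math. \textbf{26} (1973), 129--149.

\bibitem{Bi} C. J. Bishop, \emph{Quasiconformal mappings of Y-pieces}, Rev. Mat. Iberoamericana \textbf{18} (2002), 627--652.

\bibitem{Bu1} M. Burger, \emph{Asymptotics of small eigenvalues of Riemann surfaces}, Bull. Amer. Math. Soc. \textbf{18} (1988), 39--40.

\bibitem{Bu2} M. Burger, \emph{Small eigenvalues of Riemann surfaces and graphs}, Math. Z. \textbf{205} (1990), 395--420.

\bibitem{Buser} P. Buser, \emph{Geometry and spectra of compact Riemann surfaces}, Birkh\"auser, 1992.

\bibitem{BMMS} P. Buser, E. Makover, B. Muetzel and R. Silhol, \emph{Quasiconformal embeddings of Y-pieces}, arXiv:1311.0687.

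\bibitem{Ch} A. Chaudhary, \emph{Estimates for small eigenvalues of the Laplacian and conformal Laplacian on closed manifolds}, doctoral thesis, University of Oxford.

\bibitem{GR} N. Gro{\ss}e and M. Rupflin, \emph{Sharp eigenvalue estimates on degenerating surfaces}, arXiv:1701.08491.

\bibitem{GR2} N. Gro{\ss}e and M. Rupflin, \emph{Holomorphic quadratic differentials dual to Fenchel-Nielsen coordinates}, arXiv:1806.04384.

\bibitem{J} C. M. Judge, \emph{Tracking eigenvalues to the frontier of moduli space I: Convergence and spectral accumulation}, arXiv:math/0102219.

\bibitem{RT} M. Rupflin and P. M. Topping, \emph{A uniform Poincar\'e estimate for quadratic differentials on closed surfaces}, Calc. Var. Partial Differential Equations \textbf{53} (2015), 587--604.

\bibitem{SWY} R. Schoen, S. Wolpert and S.-T. Yau, \emph{Geometric bounds on the low eigenvalues of a compact surface}, Proc. Sympos. Pure Math. \textbf{36} (1980), 279--285.

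\bibitem{Sch} M. Schulze, \emph{On the resolvent of the Laplacian on functions for degenerating surfaces of finite geometry}, arXiv:math/0410434.

\bibitem{Tr} A. Tromba, \emph{Teichm\"uller theory in Riemannian geometry}, Birkh\"auser, 1992.

\bibitem{W1} S. Wolpert, \emph{The Fenchel-Nielsen deformation}, Ann. of Math. \textbf{115} (1982), 501--528.

\bibitem{W2} S. Wolpert, \emph{Spectral limits for hyperbolic surfaces I, II}, Invent. Math. \textbf{108} (1992), 67--89 and 91--129.

\bibitem{W3} S. Wolpert, \emph{Behavior of geodesic-length functions on Teichm\"uller space}, J. Differential Geom. \textbf{79} (2008), 277--334.

\end{thebibliography}

\end{document}
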